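\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\d}{\textup{d}}

\title[Splitting of symmetric Lagrangian self-shrinkers]{A short proof of the splitting of closed Lagrangian self-shrinkers with a hyperplane of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short and elementary proof of J.~Lee's theorem that a closed Lagrangian self-shrinker in $\R^4$ with a hyperplane of symmetry is a product of Abresch-Langer curves. We show that the symmetry alone forces any closed Lagrangian surface to be a product of two closed plane curves. The self-shrinker equation is needed only to identify the factors.
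\end{abstract}

\maketitle

\section{Introduction}
An immersion $F$ into a Euclidean space is a \emph{self-shrinker} if
\begin{align}\label{SS}
\vec{H}=-F^{\perp},
\end{align}
where $\vec{H}$ is the trace of the second fundamental form and $F^{\perp}$ is the normal part of the position vector. Such submanifolds move by homotheties under the mean curvature flow and model its Type I singularities.

The closed solutions of (\ref{SS}) in the plane were classified by Abresch and Langer \cite{AL}. The product of two of their curves is a Lagrangian self-shrinking torus in $\R^4\simeq\C^2$, and two unit circles give the Clifford torus. There are many other immersed Lagrangian self-shrinking tori, for instance those of Anciaux \cite{Anciaux} and the recent ones of Chen \cite{Chen}, so one looks for conditions that single out the products. Li and Wang \cite{LiWang} showed that it suffices for the Gauss curvature not to change sign. Lee \cite{Lee} showed that a single reflection symmetry also suffices.

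\begin{thm}[Lee \cite{Lee}]\label{MTHM}
Suppose that a closed Lagrangian self-shrinker $F:\Sigma^2\to\C^2$ has a hyperplane of symmetry. Then, up to a unitary transformation, it is the product of two Abresch-Langer curves.
\end{thm}

The proof in \cite{Lee} writes (\ref{SS}) in isothermal coordinates and derives a first integral $r^4|\nabla\theta|^2=Ce^{r^2}$ for each complex component $re^{i\theta}$ of $F$. It then shows that $C$ is positive and that the relation extends over the whole surface. This leads to flatness, and the conclusion comes from the classification of compact flat Lagrangian self-shrinkers in \cite{LiWang}.

We give a proof that needs neither the first integrals nor that classification. The symmetry forces both complex components of $F$ to have rank one, so each of them has an arc-length element. These elements are closed $1$-forms on the universal cover, and their primitives are global coordinates in which $F$ is a product. Equation (\ref{SS}) plays no part in this argument. We therefore obtain a stronger statement: \emph{every closed Lagrangian surface in $\C^2$ with a hyperplane of symmetry is a product of two closed plane curves} (see Proposition \ref{GS}).

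Several ingredients have appeared before. The normalization of the hyperplane and the idea of applying the Lagrangian condition to the reflected surface are from \cite{Lee}, where the vanishing of the two Jacobians is part of Proposition 3.1. Castro and Urbano \cite[Proposition 1]{CU} observed that a Lagrangian surface in $S^2\times S^2$ whose projections have zero Jacobian is locally a product of curves; see \cite[Proposition 3]{GG} for other products of surfaces. Our passage to a global product is the usual developing map argument, and may be seen as an elementary case of the splitting theorems of de Rham and Moore \cite{Moore}. What we add is that these ideas settle the theorem by themselves. None of the results in this paragraph is assumed below.

We also recover the characterization of the Clifford torus given in \cite{Lee}.

\begin{thm}[Lee \cite{Lee}]\label{COR}
If the self-shrinker in Theorem \ref{MTHM} is embedded, then it is the Clifford torus.
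\end{thm}

Section 2 fixes the conventions. In Section 3 we find the form of $\d F$ imposed by the symmetry, and in Section 4 we integrate it. The two theorems are deduced in Section 5.

\section{Preliminaries}
Write the points of $\C^2$ as $(z,w)=(x_1+ix_2,\,x_3+ix_4)$, and put
\begin{align*}
\omega_1=\d x_1\wedge\d x_2,\qquad \omega_2=\d x_3\wedge\d x_4,\qquad \omega=\omega_1+\omega_2.
\end{align*}
A smooth immersion $F:\Sigma^2\to\C^2$ is \emph{Lagrangian} if $F^*\omega=0$. A \emph{closed} surface is compact, connected and without boundary; it need not be orientable. We call $P$ a \emph{hyperplane of symmetry} if the reflection $R$ in $P$ satisfies $R(F(\Sigma))=F(\Sigma)$. We do not require $R$ to lift to $\Sigma$.

Unitary transformations preserve $\omega$ and (\ref{SS}), and they act transitively on unit vectors. Hence we may take $P=\{x_1=c\}$ for some $c\in\R$. Then $R(z,w)=(2c-\bar z,w)$, so that
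\begin{align}\label{refl}
R^*\omega=-\omega_1+\omega_2.
\end{align}

We say that $F$ is the \emph{product} of two closed unit-speed curves $\gamma_j:\R/L_j\Z\to\C$, $j=1,2$, if
\begin{align}\label{prod}
F=(\gamma_1\times\gamma_2)\circ\pi
\end{align}
for a finite covering $\pi:\Sigma\to\R/L_1\Z\times\R/L_2\Z$. The covering has to be allowed, since the hypotheses of Theorem \ref{MTHM} pass to finite covers of $\Sigma$.

An \emph{Abresch-Langer curve} is a closed plane curve satisfying (\ref{SS}), which in arc length reads $\ddot\gamma=-\gamma^{\perp}$. The unit circle about the origin is the only simple one \cite[Theorem A]{AL}; we need this only for Theorem \ref{COR}. We also use the textbook fact that a local isometry from a complete connected Riemannian manifold to a connected Riemannian manifold is a covering map \cite[Chapter IV, Theorem 4.6]{KN}.

\section{Local Equations}
In this section and the next, $F=(A,B):\Sigma\to\C^2$ is a Lagrangian immersion of a closed surface, symmetric with respect to $\{x_1=c\}$. It is not assumed to be a self-shrinker.

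\begin{lem}\label{rank}
The differentials $\d A$ and $\d B$ have real rank one at every point.
\end{lem}

\begin{proof}
We first check that $G=R\circ F$, which has the same image as $F$, is Lagrangian. Cover $\Sigma$ by finitely many compact discs $D_j$, each lying in an open set $U_j$ that $F$ embeds. The finitely many closed sets $G^{-1}(F(D_j))$ cover $\Sigma$, so the union of their interiors is dense. On the interior of the $j$-th set, $G$ takes values in the embedded Lagrangian surface $F(U_j)$, and hence $G^*\omega=0$ there. By continuity, $G^*\omega=0$ on $\Sigma$.

By (\ref{refl}), we now have
\begin{align*}
F^*\omega_1+F^*\omega_2=0,\qquad -F^*\omega_1+F^*\omega_2=0.
\end{align*}
Thus $F^*\omega_1=F^*\omega_2=0$, which says that $\d A$ and $\d B$ have rank at most one. Neither can vanish at any point, because $\d F=(\d A,\d B)$ has rank two.
\end{proof}

Let $\tilde\Sigma$ be the universal cover of $\Sigma$. We keep the names $F$, $A$, $B$ for the lifted maps.

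\begin{lem}\label{arc}
There are smooth functions $s,t:\tilde\Sigma\to\R$ and $u,v:\tilde\Sigma\to\C$ with $|u|=|v|=1$ such that
\begin{align}\label{LE}
\d A=u\,\d s,\qquad \d B=v\,\d t.
\end{align}
\end{lem}

\begin{proof}
By Lemma \ref{rank}, the image of $\d A$ is a smooth field of real lines in $\C$. Since $\tilde\Sigma$ is simply connected, it is spanned by a smooth function $u$ with $|u|=1$. So $\d A=u\alpha$ for a real $1$-form $\alpha$, and
\begin{align*}
0=\bar u\,\d(\d A)=\bar u\,\d u\wedge\alpha+\d\alpha.
\end{align*}
The form $\bar u\,\d u$ is purely imaginary because $|u|=1$. Taking real parts gives $\d\alpha=0$, and hence $\alpha=\d s$ for some function $s$. The argument for $B$ is the same.
\end{proof}

\section{Global Splitting}
We now show that $s$ and $t$ are global coordinates on $\tilde\Sigma$ and that they split the immersion.

\begin{prop}[Global Splitting]\label{GS}
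A closed Lagrangian surface $F:\Sigma\to\C^2$ symmetric with respect to $\{x_1=c\}$ is the product of two closed plane curves.
\end{prop}

\begin{proof}
By (\ref{LE}), the induced metric on $\tilde\Sigma$ is
\begin{align*}
|\d A|^2+|\d B|^2=\d s^2+\d t^2,
\end{align*}
and it is complete because $\Sigma$ is compact. Therefore $(s,t):\tilde\Sigma\to\R^2$ is a local isometry, hence a covering, hence a diffeomorphism. In these coordinates (\ref{LE}) gives $A_t=B_s=0$ and $|A_s|=|B_t|=1$. That is,
\begin{align}\label{split}
F(s,t)=\big(\gamma_1(s),\gamma_2(t)\big)
\end{align}
for two unit-speed curves $\gamma_1,\gamma_2:\R\to\C$.

It remains to see that the curves close up. A deck transformation preserves $A$ and $B$, and so it preserves $\d s^2=|\d A|^2$ and $\d t^2=|\d B|^2$. It thus has the form $(s,t)\mapsto(\pm s+a,\pm t+b)$, where
\begin{align*}
\gamma_1(\pm s+a)=\gamma_1(s),\qquad \gamma_2(\pm t+b)=\gamma_2(t)\qquad\text{for all } s,t.
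\end{align*}
A minus sign would give $\dot\gamma_1(a/2)=0$ or $\dot\gamma_2(b/2)=0$, so both signs are positive. If $\gamma_1$ were not periodic, then $a=0$ for every deck transformation, and $s$ would descend to an unbounded continuous function on the compact surface $\Sigma$. Hence $\gamma_1$ is periodic, and likewise $\gamma_2$.

Let $L_1,L_2>0$ be their least periods. We have shown that the deck group is a subgroup $\Lambda$ of $L_1\Z\times L_2\Z$, acting by translations. The natural map $\pi:\Sigma=\R^2/\Lambda\to\R/L_1\Z\times\R/L_2\Z$ is a covering, finite by compactness, and (\ref{split}) becomes (\ref{prod}).
\end{proof}

\begin{rmk}
Lemma \ref{rank} does not use connectedness, and the symmetry is not used after that lemma. So if $\Sigma$ is allowed to be disconnected, the conclusions hold for each component, even when $R$ permutes their images.
\end{rmk}

\section{Proof of the Main Results}

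\begin{proof}[Proof of Theorem \ref{MTHM}]
After a unitary transformation, Proposition \ref{GS} shows that $F$ is the product of two closed unit-speed curves $\gamma_1$ and $\gamma_2$. In the coordinates (\ref{split}), the metric is $\d s^2+\d t^2$ and the tangent plane has the orthonormal basis $(\dot\gamma_1,0)$, $(0,\dot\gamma_2)$. Hence
\begin{align*}
\vec H=F_{ss}+F_{tt}=(\ddot\gamma_1,\ddot\gamma_2),\qquad F^{\perp}=(\gamma_1^{\perp},\gamma_2^{\perp}).
\end{align*}
Equation (\ref{SS}) now reads $\ddot\gamma_j=-\gamma_j^{\perp}$ for $j=1,2$, so both factors are Abresch-Langer curves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{COR}]
In (\ref{prod}), $F$ is injective and $\pi$ is surjective, so $\gamma_1\times\gamma_2$ is injective. Then $\gamma_1$ and $\gamma_2$ are simple Abresch-Langer curves, and each is the unit circle.
\end{proof}

\end{document}
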